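\documentclass[12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\newcommand{\bC}{\mathbf{C}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\GL}{\mathbf{GL}}
\newcommand{\lw}{{\textstyle\bigwedge}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\pdim}{pdim}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\reg}{reg}
\newcommand{\arxiv}[1]{\href{https://arxiv.org/abs/#1}{\texttt{arXiv:#1}}}

\title[Projective dimension via the Koszul complex]{Projective dimension over twisted commutative algebras via the Koszul complex}
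\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M$ be a finitely generated module over the twisted commutative algebra $\Sym(\bV \otimes \bC^d)$. Sam and Snowden proved that the projective dimension and depth of $M(\bC^n)$ are eventually linear in $n$. We give a short, elementary proof that uses none of the structure theory of such modules. It also yields an explicit bound on the regularity of $M$.
\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be the ring of complex polynomials in the entries of a matrix with $d \ge 1$ rows and infinitely many columns. The group $\GL=\bigcup_n \GL_n$ acts on $A$ by column operations. A finitely generated equivariant $A$-module $M$ gives, for each $n$, a module $M(\bC^n)$ over the polynomial ring in the first $n$ columns, and one can ask how the free resolution of this module changes as $n$ grows.

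Le, Nagel, Nguyen, and R\"omer \cite[Conjecture~1.3]{LNNR} predicted that projective dimension is eventually linear along chains of ideals that are invariant under the symmetric groups. Sam and Snowden proved the corresponding statement for $\GL$-equivariant modules in \cite{pdim}. The case $d=1$ goes back to \cite[\S 7.1]{symc1}, and Ganapathy \cite{Ga} has extended that case to positive characteristic.

The proof in \cite{pdim} draws on the structure theory of \cite{symu1} twice. First, it quotes \cite[Theorem~7.7]{symu1}, which says that the resolution of $M$ has finitely many linear strands and that each becomes a finitely generated $A$-module after dualizing and transposing partitions. Second, it measures the growth of the partitions in such a module by means of a semi-orthogonal decomposition of the derived category and the K-theory of Grassmannians. A remark in \cite[\S 3]{pdim} sketches an alternative to the second step, using the bigraded Hilbert series of an auxiliary module.

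In this note we reprove the theorem (Theorem~\ref{thm:main}) from the Koszul complex, the Hilbert basis theorem, and basic facts about Schur functors. We keep the reduction to linear strands from \cite{pdim}, and replace both appeals to the structure theory by direct arguments. For the growth, we leave the partitions untransposed. The quantity to be understood is then the top degree of a module over an exterior algebra, and it is controlled by the fact that deleting a factor from a non-zero product leaves a non-zero product (Theorem~\ref{thm:top}). For the number of strands, we apply the syzygy theorem to the $d$ variables in a single column (Lemma~\ref{lem:finite}).

\section{Set-up} \label{s:setup}

Let $\bV=\bigcup_n \bC^n$ have basis $e_1,e_2,\ldots$. A {\bf polynomial representation} $W$ of $\GL$ is a direct sum of Schur functors $\bS_\lambda(\bV)$. We say that $\lambda$ {\bf occurs} in $W$ if $\bS_\lambda(\bV)$ is a summand, and let $\ell(W)$ be the supremum of the number of rows of such $\lambda$. We write $W_k$ for the degree $k$ piece, the sum of the summands with $|\lambda|=k$. The following facts are standard; see \cite{expos}.
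\begin{itemize}
\item $W_k$ is the sum of its weight spaces, and its weights $(\alpha_1,\alpha_2,\ldots)$ are sequences of non-negative integers with sum $k$. The evaluation $W(\bC^n)$ is the sum of the weight spaces of $W$ with $\alpha_i=0$ for $i>n$. The representation $\bS_\lambda(\bV)$ has $\lambda$ as a weight, and $\bS_\lambda(\bC^n) \ne 0$ exactly when $\lambda$ has at most $n$ rows.
\item (Littlewood--Richardson.) A partition occurring in $W \otimes W'$ contains one occurring in $W$, and has at most $\ell(W)+\ell(W')$ rows.
\item If each $W_k$ has finite length, the {\bf dual} $W^\vee$ is defined degree by degree by $W^\vee(U)=W(U^*)^*$. Duality is exact, contravariant, and compatible with tensor products, and $W^\vee \cong W$ as representations.
\item {\bf Transposition} $W \mapsto W^\dagger$ is a monoidal self-equivalence of the category of polynomial representations. It transposes partitions, and it carries the algebra $\Sym(\bV \otimes U)$ to the algebra $\lw(\bV \otimes U)$ for any vector space $U$.
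\end{itemize}

Fix a vector space $E$ of dimension $d$, and set
\[
A=\Sym(\bV \otimes E), \qquad B=\lw(\bV \otimes E^*).
\]
Modules over $A$ or $B$ are always equivariant and polynomial as representations, and $B$ acts on the right. Such a module is {\bf finitely generated} if it is a quotient of $W \otimes A$, respectively $W \otimes B$, with $W$ of finite length. Its graded pieces then have finite length. We recall the usual proof of noetherianity (\cite{delta}, \cite[\S 9.1.6]{expos}).

\begin{proposition} \label{prop:noeth}
If $M$ is a quotient of $W \otimes A$ with $W$ of finite length, then $\ell(M) \le \ell(W)+d$. Submodules of finitely generated $A$-modules or $B$-modules are finitely generated.
\end{proposition}

\begin{proof}
The bound follows from $A=\Sym(\bV)^{\otimes d}$. For $n \ge \ell(M)$, a strictly increasing chain of submodules of $M$ stays strictly increasing when evaluated on $\bC^n$, so it is finite by the Hilbert basis theorem. Transposition gives the statement for $B$.
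\end{proof}

A function $f$ is {\bf eventually linear} of {\bf slope} $a$ if $f(n)=an+b$ for all large $n$, where $a$ and $b$ are integers and $a \ge 0$.

\section{The key technical result}

Let $N$ be a finitely generated $B$-module. The graded vector space $N(\bC^n)$ is finite dimensional, and we let $\tau(N;n)$ be its top degree ($-\infty$ if it is zero).

\begin{theorem} \label{thm:top}
For a non-zero finitely generated $B$-module $N$, the function $\tau(N;n)$ is eventually linear, of slope at most $d$.
\end{theorem}

\begin{example}
If $N=\lw(\bV \otimes U)$, where $U$ is an $s$-dimensional quotient of $E^*$, then $\tau(N;n)=sn$: each $e_i$ contributes $s$ to the top degree. The proof below shows that, in general, all but boundedly many of the $e_i$ can be taken to contribute equally.
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:top}]
Choose $g$ so that $W=N_0 \oplus \cdots \oplus N_g$ generates $N$. By a {\bf word} of length $m$ we mean an expression
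\[
y\,\omega_1 \cdots \omega_m, \qquad y \in N(\bC^g), \quad \omega_i \in \lw(e_{g+i} \otimes E^*),
\]
whose factors are homogeneous and whose value in $N$ is \emph{non-zero}. We call the $\omega_i$ its {\bf letters}. Each letter has degree between $0$ and $d$. We make two observations.

\smallskip
(a) \emph{The largest degree of a word of length $m$ is $\tau(N;g+m)$.} Every such word lies in $N(\bC^{g+m})$. Conversely, this space is spanned by products $wb$, with $w \in W(\bC^{g+m})$ a weight vector and $b \in B(\bC^{g+m})$ a monomial. Take a non-zero such product of top degree. The weight of $w$ has at most $g$ non-zero entries, so after permuting $e_1,\ldots,e_{g+m}$ we may assume $w \in N(\bC^g)$. Now group the factors of $b$ according to the $e_j$ they involve, and absorb those with $j \le g$ into $w$. The result is a word.

\smallskip
(b) \emph{Deleting letters from a word, and renumbering, gives a word.} Letters commute up to sign, so the original product is a multiple of the shortened one, which is therefore non-zero. A permutation of $e_{g+1},e_{g+2},\ldots$ then closes the gaps.

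\smallskip
Let $s \le d$ be the largest integer such that words can have arbitrarily many letters of degree $s$. It exists because $N(\bC^g) \ne 0$, so that there are words $y \cdot 1 \cdots 1$ of every length. By (b), for each $m$ there is a word of length $m$ whose letters all have degree $s$. Hence
\[
\tau(N;g+m) \ge sm.
\]
By the maximality of $s$, there is a constant $C$ such that no word has more than $C$ letters of degree greater than $s$. So for $m>C$, a word of length $m$ and largest degree has a letter of degree at most $s$. Deleting that letter gives
\[
\tau(N;g+m-1) \ge \tau(N;g+m)-s.
\]
Thus $\tau(N;g+m)-sm$ is an eventually non-increasing sequence of non-negative integers, and so it is eventually constant.
\end{proof}

\begin{remark}
Under transposition, Theorem~\ref{thm:top} is equivalent to the key result of \cite[\S 3]{pdim}. Viewing elements of a module as words is in the spirit of \cite{catgb}, though we need no Gr\"obner theory.
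\end{remark}

\section{Depth and projective dimension}

For a finitely generated $A$-module $M$, let $\pdim_M(n)$ be the projective dimension of the graded $A(\bC^n)$-module $M(\bC^n)$, and let $\depth_M(n)$ be its depth at the irrelevant ideal. These are finite for large $n$ unless $M=0$, a case we ignore.

\begin{theorem}[Sam--Snowden] \label{thm:main}
For a non-zero finitely generated $A$-module $M$, both $\pdim_M$ and $\depth_M$ are eventually linear, of slope at most $d$.
\end{theorem}

Put $\Lambda=\lw(\bV \otimes E)$ and $T_p=\Tor_p^A(M,\bC)$, and let
\[
L^k=\bigoplus_{p \ge 0} (T_p)_{p+k}
\]
be the $k$th {\bf linear strand}. The groups $T_p$ are computed by the Koszul complex $M \otimes \Lambda$. Its differential is $\sum_x x \otimes \partial_x$, where $x$ runs over the variables of $A$ and $\partial_x$ is contraction with the dual basis vector $x^*$. Thus $L^k$ is the homology of
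\begin{equation} \label{eq:koszul}
M_{k-1} \otimes \Lambda \longrightarrow M_k \otimes \Lambda \longrightarrow M_{k+1} \otimes \Lambda.
\end{equation}
We need two lemmas.

\begin{lemma} \label{lem:fg}
The dual $N^k=(L^k)^\vee$ is a finitely generated $B$-module.
\end{lemma}

\begin{proof}
We have $\Lambda^\vee=B$, so $N^k$ is the homology of the dual of \eqref{eq:koszul},
\[
M_{k+1}^\vee \otimes B \longrightarrow M_k^\vee \otimes B \longrightarrow M_{k-1}^\vee \otimes B.
\]
The dual of $\partial_x$ is left multiplication by $x^*$, so these maps commute with right multiplication by $B$. Hence $N^k$ is a subquotient of the finitely generated $B$-module $M_k^\vee \otimes B$, and Proposition~\ref{prop:noeth} applies.
\end{proof}

By Proposition~\ref{prop:noeth}, $M$ has a resolution $P_\bullet$ with $P_i=W^{(i)} \otimes A$ and each $W^{(i)}$ of finite length. Let $c$ be an upper bound for the degrees occurring in $W^{(0)},\ldots,W^{(d)}$.

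\begin{lemma} \label{lem:finite}
Every partition occurring in any $T_p$ has at most $c$ columns, and $L^k=0$ for $k>c\,\ell(M)$.
\end{lemma}

\begin{proof}
Write $A=S \otimes A'$, where $S=\Sym(e_1 \otimes E)$ and $A'$ is the polynomial ring in the remaining variables. Consider the complex
\[
Q_\bullet=P_\bullet \otimes_S \bC=W^{(\bullet)} \otimes A'.
\]
It computes $\Tor^S_\bullet(M,\bC)$. Since $S$ has only $d$ variables, it is exact in homological degrees greater than $d$.

Let $Q^a_\bullet$ be the summand of $Q_\bullet$ spanned by the weight spaces with $\alpha_1=a$. All weights of $A'$ have $\alpha_1=0$, so $Q^a_\bullet$ is a complex of free $A'$-modules. If $a>c$, then $Q^a_i=0$ for $i \le d$. In that case $Q^a_\bullet$ is a free resolution of the zero module, and so $Q^a_\bullet \otimes_{A'} \bC$ is exact. But this is the $\alpha_1=a$ summand of $P_\bullet \otimes_A \bC$, the complex whose homology is $T_\bullet$. Therefore all weights of $T_p$ have $\alpha_1 \le c$, and so $\lambda_1 \le c$ for every $\lambda$ occurring in $T_p$.

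Now suppose that $\lambda$ occurs in $L^k$. By \eqref{eq:koszul} it occurs in $M_k \otimes \Lambda$, so it contains a partition $\mu$ occurring in $M_k$. Then $\mu$ has $k$ boxes, at most $c$ columns, and at most $\ell(M)$ rows. Hence $k \le c\,\ell(M)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Evaluating the Koszul complex of $M$ on $\bC^n$ gives the Koszul complex of $M(\bC^n)$. So $\pdim_M(n)$ is the largest $p$ with $T_p(\bC^n) \ne 0$. Since $N^k_{p+k} \cong (T_p)_{p+k}$, we obtain, as in \cite[\S 4]{pdim},
\[
\pdim_M(n)=\max_k \big( \tau(N^k;n)-k \big).
\]
Only finitely many $N^k$ are non-zero, by Lemma~\ref{lem:finite}, and at least one is, since $T_0 \ne 0$. By Lemma~\ref{lem:fg} and Theorem~\ref{thm:top}, each of these contributes an eventually linear function of slope at most $d$. The maximum of finitely many such functions eventually agrees with one of them, so $\pdim_M$ is eventually linear of some slope $s$ with $0 \le s \le d$. By the Auslander--Buchsbaum formula, $\depth_M(n)=dn-\pdim_M(n)$, which is eventually linear of slope $d-s$.
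\end{proof}

\begin{remark}
The complex in Lemma~\ref{lem:fg} is the one from the Bernstein--Gel'fand--Gel'fand correspondence; see \cite{EFS}. That lemma and the finiteness of the number of strands are known from \cite[Theorem~7.7]{symu1}. Gan and Li \cite{GL} gave another proof of the latter, valid for $\mathrm{FI}_d$-modules over any noetherian ring, by an induction with shift functors. Singling out one column, as in Lemma~\ref{lem:finite}, is also the idea behind those functors, and studying a multigraded resolution one block of variables at a time is familiar from work such as \cite{HS}.
\end{remark}

\section{Regularity}

We close with a by-product of the proof. Let $t_i$ be the top degree of $\Tor_i^A(M,\bC)$, and let $\reg(M)=\sup_i (t_i-i)$. Sam and Snowden \cite{regtca} showed that $\reg(M)$ is bounded by a function of the $t_i$ with $i \le 1+\lfloor d^2/4 \rfloor$, and asked for an explicit bound. The one below uses fewer of the $t_i$ when $d \ge 4$.

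\begin{corollary}
For a non-zero finitely generated $A$-module $M$, we have
\[
\reg(M) \le (t_0+d) \cdot \max(t_0,\ldots,t_d).
\]
\end{corollary}

\begin{proof}
Take $P_\bullet$ to be the minimal resolution, so that $W^{(i)} \cong T_i$. We can then use $c=\max(t_0,\ldots,t_d)$ in Lemma~\ref{lem:finite}, and $\ell(M) \le t_0+d$ by Proposition~\ref{prop:noeth}. Since $\reg(M)$ is the largest $k$ with $L^k \ne 0$, the bound follows.
\end{proof}

\end{document}
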